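\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sing}{\operatorname{Sing}}

\title{Adams' cobar theorem via the path space bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57T30, 55P35, 57T25}
\keywords{cobar construction, based loop space, twisted tensor product}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Rivera and Zeinalian that the cobar construction on the singular chains of any path-connected pointed space is naturally quasi-isomorphic, as a dg algebra, to the chains on its loop space. The two algebras act on opposite sides of a twisted complex of chains on the path space. A cone operator identifies this bimodule with one of them, and a filtration identifies it with the other. The simply connected case is not assumed, and the fundamental group plays no role.
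\end{abstract}

\maketitle

\section{Introduction}

The cobar construction turns a connected differential graded (dg) coalgebra into a dg algebra. Adams introduced it in 1956 and proved that it recovers the chains on the loop space of a simply connected space from the chains on the space itself \cite{Ad56}. He needed simple connectivity in order to apply a comparison theorem for spectral sequences.
\medskip

Rivera and Zeinalian removed this hypothesis using cubical sets with connections and the rigidification of quasi-categories \cite{RZ18}. Rivera later found a shorter argument, which rests on the Quillen equivalence between the Joyal and Bergner model structures, on the description of mapping spaces by necklaces, and on a comparison of the homotopy coherent nerve with the classifying space \cite{Ri22}. The most elementary earlier proof known to us is that of Rivera and Wang \cite{RW25}. They lift necklaces to the universal cover and appeal to Adams' theorem there. The purpose of this article is to give a direct proof which uses none of these tools, Adams' theorem included.
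\medskip

For a pointed space $(X,b)$, let $K=\Sing(X,b)$ be the simplicial set of singular simplices having all their vertices at $b$. Write $C_*(X,b)=C_*(K)$ for its normalized integral chains, a dg coalgebra under the Alexander--Whitney coproduct. Let $\Omega_bX$ be the monoid of Moore loops at $b$. We prove the following in Section 3.

\begin{theorem}\label{main}
For every path-connected pointed space $(X,b)$, the cobar construction $\mathbf{\Omega}C_*(X,b)$ and the singular chains $C_*(\Omega_bX)$ are naturally quasi-isomorphic dg associative algebras. More precisely, there are a dg algebra $R$ and quasi-isomorphisms of dg algebras
$$\mathbf{\Omega}C_*(X,b)\xleftarrow{\ \simeq\ }R\xrightarrow{\ \simeq\ }C_*(\Omega_bX),$$
all natural in $(X,b)$.
\end{theorem}

We do not begin by constructing a map from one algebra to the other. We let both act on a single complex $M$, the twisted tensor product of the chains on the path space with the cobar construction. Loops act on the left by concatenation, and the cobar construction acts on the right. Shrinking paths to their starting point shows that $M$ is free of rank one over the cobar construction, up to quasi-isomorphism. A filtration shows the same over $C_*(\Omega_bX)$, with the same generator. The algebra $R$ is then an algebra of triangular matrices. Apart from standard homological algebra, the inputs are the four textbook facts listed in Section 2.2.
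\medskip

The ingredients have classical sources. Twisted tensor products are due to Brown \cite{Br59}. That a complex like $M$ computes the homology of the fibre is known for simply connected bases from work of Eilenberg and Moore \cite{EM66} and of F\'elix, Halperin and Thomas \cite{FHT92}. Our filtration combines Serre's computation of the first page of his spectral sequence \cite{Se51} with the usual cancellation in the acyclic cobar construction \cite{HMS74}. Comparing dg algebras through a bimodule and triangular matrices is a device familiar from Keller's work \cite{Ke03}. The contribution here is to combine these ideas so that no connectivity is needed. Other approaches to the non-simply connected case use a combinatorial path fibration \cite{RS19}, an extended cobar construction and the Kan loop group \cite{HT10}, or derived localization \cite{CHL21}.

\section{Preliminaries}

\subsection{Cobar construction}
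Complexes are $\Z$-graded with differential of degree $-1$, algebras are unital, and $\otimes=\otimes_{\Z}$. For a simplicial set $S$, we write $C_*(S)$ for the normalized chains and $\varepsilon$ for the counit, which is $1$ on vertices and $0$ in positive degrees. The face of a simplex $x$ spanned by the vertices $k,\dots,l$ is denoted $x[k,l]$. The coproduct of an $m$-simplex is
$$\Delta x=\sum_{k=0}^m x[0,k]\otimes x[k,m],$$
which we abbreviate to $\sum x'\otimes x''$.

Suppose $K$ has one vertex. The \textit{cobar construction} $\mathbf{\Omega}C_*(K)$ is the tensor algebra on $s^{-1}C_{>0}(K)$. Let $\tau\colon C_*(K)\to\mathbf{\Omega}C_*(K)$ be the map of degree $-1$ which is $s^{-1}$ in positive degrees and zero in degree $0$. The differential $D$ is the derivation determined by
\begin{equation}\label{cobar}
D\tau(\sigma)+\tau(\partial\sigma)=\sum(-1)^{|\sigma'|}\tau(\sigma')\tau(\sigma'').
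\end{equation}
The \textit{words} $\tau(\sigma_1)\cdots\tau(\sigma_l)$, with $l\geq0$ and the $\sigma_r$ non-degenerate of positive dimension, form a basis. We call the factors of a word its \textit{letters}.

\subsection{Chains on fibrations}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] Every $m$-simplex of a simplicial set is uniquely of the form $\sigma\alpha$, where $\sigma$ is a non-degenerate $n$-simplex and $\alpha\colon[m]\to[n]$ is an order-preserving surjection \cite[II.3]{GZ67}.
\item[(F2)] The Alexander--Whitney map $C_*(S\times S')\to C_*(S)\otimes C_*(S')$ is a natural quasi-isomorphism \cite[VIII.8]{Ma63}.
\item[(F3)] The shuffle map $C_*(S)\otimes C_*(S')\to C_*(S\times S')$ is natural, associative and unital, and it is a map of dg coalgebras \cite[\S17]{EM66}.
\item[(F4)] Every Kan fibration over $\Delta^n$ is fibre homotopy equivalent to a projection $L\times\Delta^n\to\Delta^n$ \cite[\S3.5]{Ho99}.
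\end{enumerate}

Let $q\colon Y\to\Delta^n$ be a Kan fibration. Let $Y_0$ be its fibre over the vertex $0$, and put $\partial Y=q^{-1}(\partial\Delta^n)$. For an $m$-simplex $x$ of $Y$, set
$$\kappa(x)=\begin{cases}x[0,m-n]&\text{if $qx$ has vertices }(0,\dots,0,1,2,\dots,n),\\ 0&\text{otherwise.}\end{cases}$$
The next statement is a form of Serre's computation.

\begin{proposition}\label{serre}
The map $\kappa\colon C_*(Y,\partial Y)\to C_{*-n}(Y_0)$ commutes with $\partial$ and induces isomorphisms in homology.
\end{proposition}

\begin{proof}
Let $u\colon C_*(\Delta^n)\to\Z$ take the coefficient of the top simplex. Then $\kappa(x)=\sum u(qx'')\,x'$. Hence $\kappa$ is well defined on normalized chains, vanishes on $C_*(\partial Y)$, and commutes with $\partial$ because $u\partial=0$. It is also natural for maps over $\Delta^n$. A fibre homotopy equivalence induces homotopy equivalences of the pairs $(Y,\partial Y)$ and of the fibres $Y_0$, so by (F4) we may assume $Y=L\times\Delta^n$. In that case $\kappa$ is the Alexander--Whitney map
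$$C_*(L\times\Delta^n,L\times\partial\Delta^n)\longrightarrow C_*(L)\otimes C_*(\Delta^n,\partial\Delta^n)\cong C_{*-n}(L),$$
which is a quasi-isomorphism by (F2) and the five lemma.
\end{proof}

\subsection{Moore paths}
Let $P_bX\subset X^{[0,\infty)}\times[0,\infty)$ be the space of pairs $(\gamma,\ell)$ such that $\gamma(0)=b$ and $\gamma$ is constant on $[\ell,\infty)$. We usually omit the length $\ell$ from the notation, and we write $e$ for the path of length zero. The endpoint map $p\colon P_bX\to X$ is a fibration, since a homotopy is lifted by appending its tracks to the given paths. The fibre over $b$ is the monoid $\Omega_bX$, with unit $e$. It acts on $P_bX$ from the left by concatenation, and the action does not change endpoints.

Let $K=\Sing(X,b)$. Let $E\subset\Sing(P_bX)$ be the preimage of $K$, which consists of the simplices whose vertices are loops. Then $p\colon E\to K$ is a Kan fibration, being a pullback of $\Sing(p)$, and its fibre is $F=\Sing(\Omega_bX)$. The simplicial monoid $F$ acts on $E$ over $K$. Through the shuffle map, $C_*(\Omega_bX)=C_*(F)$ is a dg algebra and $C_*(E)$ is a left dg module over it.

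\section{Proof of the main theorem}

We first record the algebraic device that turns a bimodule into a comparison of algebras.

\begin{proposition}\label{bimodule}
Let $A$ and $B$ be dg algebras, $M$ a dg $B$-$A$-bimodule, and $v\in M_0$ a cycle. Suppose that the chain maps
$$i\colon A\to M,\quad i(a)=va,\qquad\qquad j\colon B\to M,\quad j(\beta)=\beta v$$
are quasi-isomorphisms. Then there are surjective quasi-isomorphisms of dg algebras $A\leftarrow R\to B$, natural in $(A,B,M,v)$.
\end{proposition}

\begin{proof}
Put $R_k=A_k\oplus B_k\oplus M_{k+1}$. For $(a,\beta,z)\in R_k$ define
\begin{align*}
(a,\beta,z)\cdot(a',\beta',z')&=\big(aa',\ \beta\beta',\ za'+(-1)^k\beta z'\big),\\
d(a,\beta,z)&=\big(da,\ d\beta,\ \beta v-va-dz\big).
\end{align*}
Without the term $\beta v-va$, this is the dg algebra of upper triangular matrices with diagonal entries in $B$ and $A$ and corner entry in $s^{-1}M$. With that term, $d^2=0$ still holds because $i$ and $j$ are chain maps. The Leibniz rule still holds because
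$$\beta\beta'v-vaa'=(\beta v-va)a'+\beta(\beta'v-va').$$
The projections from $R$ onto $A$ and $B$ are maps of dg algebras. Up to shift and sign, their kernels are the mapping cones of $j$ and of $i$ respectively, so both kernels are acyclic.
\end{proof}

We now construct the bimodule. With the notation of Section 2.3, put
$$A=\mathbf{\Omega}C_*(K),\qquad B=C_*(F),\qquad M=C_*(E)\otimes A,\qquad v=e\otimes1.$$
Give $M$ the differential $d=d_\otimes-t$. Here $d_\otimes$ is the tensor product differential and, for an $m$-simplex $x$ of $E$,
\begin{equation}\label{twist}
t(x\otimes a)=\sum(-1)^{|x'|}x'\otimes\tau(px'')a=\sum_{k=0}^{m-1}(-1)^k\,x[0,k]\otimes\tau(px[k,m])\,a.
\end{equation}
The operators $d_\otimes t+td_\otimes$ and $t^2$ both have the form $x\otimes a\mapsto\sum x'\otimes\phi(px'')a$, where $\phi$ is given by the left side and the right side of \eqref{cobar} respectively. Thus $d^2=0$, and $M$ is a right dg $A$-module.

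Let $B$ act on the factor $C_*(E)$. By (F3), the action $B\otimes C_*(E)\to C_*(E)$ is a map of coalgebras. Moreover $p(\beta x)=\varepsilon(\beta)\,px$, because the action of $F$ is over $K$. Therefore
$$(1\otimes p)\Delta(\beta x)=\sum\pm\,\beta'x'\otimes p(\beta''x'')=\sum\beta x'\otimes px'';$$
the Koszul sign disappears since only terms with $|\beta''|=0$ survive. It follows that $t(\beta z)=(-1)^{|\beta|}\beta\,t(z)$ for $z\in M$. So $M$ is a dg $B$-$A$-bimodule, and $v$ is a cycle of degree $0$.

\begin{theorem}\label{free}
The maps $i\colon A\to M$, $a\mapsto e\otimes a$, and $j\colon B\to M$, $\beta\mapsto\beta\otimes1$, are quasi-isomorphisms.
\end{theorem}

\begin{proof}
Both maps are injective, so it suffices to establish two claims.
\medskip

\noindent\textit{Claim 1}: The complex $M/i(A)$ is contractible.
\smallskip

\noindent\textit{Claim 2}: The complex $M/j(B)$ is acyclic.
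\medskip

\noindent\textit{Proof of Claim 1.}
For a path $\gamma$ of length $\ell$ and $s\in[0,1]$, let $\gamma^s$ be its initial segment of length $s\ell$. This depends continuously on $(\gamma,s)$, and $\gamma^0=e$, $\gamma^1=\gamma$. Define the cone on an $m$-simplex $x$ of $E$ to be the singular $(m+1)$-simplex
$$cx\,(1-s,\,s\xi_0,\dots,s\xi_m)=x(\xi_0,\dots,\xi_m)^s$$
in barycentric coordinates. Its vertices are $e$ and the vertices of $x$, so it belongs to $E$. The cone on a degenerate simplex is degenerate, and so is $ce$. Thus $c$ acts on $C_*(E)$, where $ce=0$ and $\partial cx+c\partial x=x-\varepsilon(x)e$. For $0\leq k\leq m$ we also have
$$(cx)[0,0]=e,\qquad(cx)[0,k+1]=c(x[0,k]),\qquad(cx)[k+1,m+1]=x[k,m].$$
Put $h(x\otimes a)=cx\otimes a$. By these identities and \eqref{twist},
\begin{align*}
(d_\otimes h+hd_\otimes)(x\otimes a)&=x\otimes a-e\otimes\varepsilon(x)a,\\
(th+ht)(x\otimes a)&=e\otimes\tau(pcx)a.
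\end{align*}
Hence $dh+hd$ is the identity modulo $e\otimes A=i(A)$. Since $h$ vanishes on $i(A)$, it induces a contraction of $M/i(A)$.\hfill$\Box$
\medskip

\noindent\textit{Proof of Claim 2.}
Say that a simplex $x$ of $E$ \textit{lies over} $\sigma$ if $px=\sigma\alpha$ as in (F1). The simplices lying over the vertex of $K$ are those of $F$, and we give them \textit{weight} $0$. If $\sigma$ is non-degenerate of dimension $n\geq1$, we give weight $2n-1$ to the letter $\tau(\sigma)$ and to every simplex lying over $\sigma$. The elements $x\otimes a$, with $x$ non-degenerate and $a$ a word, form a basis of $M$. The weight of $x\otimes a$ is the sum of the weights of $x$ and of the letters of $a$.

Let $x$ have dimension $m$, and write $px=\sigma\alpha$ with $\alpha\colon[m]\to[n]$ as in (F1). There are three kinds of terms in $d(x\otimes a)$.
\begin{enumerate}
\item[(a)] The terms of $x\otimes Da$ have smaller weight. Indeed, $D$ replaces a letter of weight $2r-1$ by one letter of weight $2r-3$ or by two letters of total weight $2r-2$.
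\item[(b)] A face of $x$ on which $\alpha$ remains surjective lies over $\sigma$. Any other face lies over a simplex of smaller dimension, and so has smaller weight.
\item[(c)] The term $x[0,k]\otimes\tau(px[k,m])a$ of \eqref{twist} vanishes unless $\alpha$ is injective on $\{k,\dots,m\}$. In that case put $r=\alpha(k)$, so that $m-k=n-r$. Then $x[0,k]$ lies over a simplex of dimension at most $r$. If $r>0$, the simplex $x[0,k]$ and the new letter have total weight at most $(2r-1)+(2(n-r)-1)=2n-2$, so the weight drops. If $r=0$, then $\alpha=(0,\dots,0,1,\dots,n)$ and the term is $x[0,m-n]\otimes\tau(\sigma)a$, with $x[0,m-n]$ in $F$. This term has the same weight as $x\otimes a$.
\end{enumerate}
So the basis elements of weight at most $w$ span a subcomplex $M^w$. These subcomplexes exhaust $M$, and $M^0=j(B)$. Since homology commutes with increasing unions, it is enough to show that $M^w/M^{w-1}$ is acyclic for $w\geq1$.

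Each basis element of positive weight has exactly one of the forms
$$x\otimes a\quad\text{with $x$ lying over $\sigma$},\qquad\qquad y\otimes\tau(\sigma)a\quad\text{with $y$ in $F$},$$
for a unique non-degenerate $\sigma$ of dimension $n\geq1$ and a unique word $a$. All the elements attached to one pair $(\sigma,a)$ have the same weight $w$. By (a)--(c), they span a subcomplex $Q(\sigma,a)$ of $M^w/M^{w-1}$, and $M^w/M^{w-1}$ is the direct sum of these subcomplexes.

Let $Y\to\Delta^n$ be the pullback of $p$ along $\sigma$, so that $Y_0=F$. The simplices of $Y$ outside $\partial Y$ are the pairs $(\alpha,x)$ with $\alpha$ surjective and $px=\sigma\alpha$. By the uniqueness in (F1), such a pair is determined by $x$, and it is degenerate exactly when $x$ is. Thus (b) and (c) identify $Q(\sigma,a)$, up to degree shifts, with $C_*(Y,\partial Y)\oplus C_*(F)$ equipped with the differential
$$(x,y)\longmapsto\big(\partial x,\ \partial y-(-1)^{|x|-n}\kappa(x)\big).$$
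Up to signs this is the mapping cone of $\kappa$, which is acyclic by Proposition \ref{serre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A map of pointed spaces induces maps on $K$, $E$ and $F$ that preserve $p$, $e$ and concatenation. Hence $(A,B,M,v)$ is a functor of $(X,b)$. By Theorem \ref{free}, Proposition \ref{bimodule} applies to it and gives the required natural quasi-isomorphisms.
\end{proof}

\begin{remark}
The proof works unchanged with coefficients in any commutative ring. The proof of Claim 2 applies to any Kan fibration over any simplicial set with one vertex. It is in Claim 1, where the cone $cx$ must be a simplex of $E$, that we use that $K$ contains all singular simplices with vertices at $b$. Some such condition is needed: for $K=\Delta^1/\partial\Delta^1$ the cobar construction is $\Z[T]$, whereas the loop homology of the circle is $\Z[T,T^{-1}]$.
\end{remark}

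\begin{remark}
The two arrows of Theorem \ref{main} can be replaced by a single natural quasi-isomorphism $A\to B$ of dg algebras. It suffices to find a natural dg algebra section $g$ of the projection $\pi\colon R\to A$, and we define it on the generators $\tau(\sigma)$, $\sigma\in C_n(K)$, by induction on $n$. The element $gD\tau(\sigma)$ is already defined and is a cycle lifting $D\tau(\sigma)$. As $\pi$ is surjective with acyclic kernel, there is $z\in R_{n-1}$ with $\pi z=\tau(\sigma)$ and $dz=gD\tau(\sigma)$. The functor $(X,b)\mapsto K_n$ is represented by $|\Delta^n|$ with its vertices identified, and $C_n(K)$ is a natural direct summand of $\Z[K_n]$ by the normalization theorem \cite[III.2]{GJ99}. So $C_n(K)$ is a projective functor of $(X,b)$, and $g\tau(\sigma)=z$ can be chosen linearly and naturally in $\sigma$. We do not compare the resulting map with the cubical map of \cite{Ad56}, which is the one studied in \cite{RW25}.
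\end{remark}

\end{document}
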